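\documentclass[10pt,a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\Arf}{Arf}
\DeclareMathOperator{\Int}{Int}
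\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\col}{colev}

\begin{document}

\title[Involutions on real graded-division algebras]{Classification of involutions on arbitrary real graded-division algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 16W50, 16W10; secondary 16S35, 15A63, 16G60.}
\keywords{Graded-division algebra; involution; quadratic form; flag; wild problem.}

\begin{abstract}
We classify degree-preserving involutions on real graded-division algebras with finite-dimensional identity component, without assuming simplicity. The classification up to isomorphism holds for every grading group. For finitely generated support we give complete invariants and normal forms up to equivalence, except when the identity component is a central copy of $\CC$ on which the involution is conjugation. We prove that this exception is necessary: for finite support and commutation factor of order dividing $r$, we solve the equivalence problem if $r$ is squarefree and show that it is wild otherwise.
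\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Graded-division algebras serve as coefficients in the graded version of Wedderburn's theorem, and their involutions do the same for graded-simple algebras with involution (see \cite{EK,EKR}). Over $\RR$, these involutions are the starting point of the classification of gradings on classical Lie algebras in \cite{BKR-Lie,EKR}.

Bahturin, Kochetov and Rodrigo-Escudero \cite{BKR} classified them, up to isomorphism and up to equivalence, for finite-dimensional \emph{simple} algebras. They also treated, up to isomorphism, involutions of the second kind on algebras with center $\RR\times\RR$. If no involution is present, simplicity is not needed: finite-dimensional real graded-division algebras with abelian support were classified up to isomorphism in \cite{BEK} and up to equivalence in \cite{BZ}, where the complex algebras are reduced to an orbit problem for bicharacters. If an involution is present, the classification used in \cite{EKR} is still confined to algebras that are central simple as algebras with involution. For infinite support, some structural properties are established in \cite[Section 2]{BKR-Lie}, and Yoshii \cite{Yoshii} classified the graded involutions of quantum tori.

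\medskip

The purpose of this paper is to remove the hypothesis of simplicity from \cite{BKR}, and with it the finiteness of the support. In the following summary, $\eta$ denotes a quadratic form on $T$ with values $\pm1$, and $\chi$ a character of $T_{[2]}=\{t\in T\mid t^2=e\}$.

\begin{theorem}\label{th:main}
Consider the pairs $(\cD,\varphi)$, where $\cD$ is a real graded-division algebra with support $T$ and $\dim\cD_e<\infty$, and $\varphi$ is a degree-preserving involution. The group $T$ is necessarily abelian.
\begin{enumerate}
\item For any $T$, the isomorphism classes are in bijection with the following data:
\begin{enumerate}
\item if $\cD_e=\RR$, the pairs $(\eta,\chi)$;
\item if $\cD_e\cong\CC$ is not central, the triples formed by a nontrivial character $T\to\{\pm1\}$, a sign, and an orbit of pairs $(\eta,\chi)$ under the action \eqref{eq:action} of $\Hom(T,\{\pm1\})$;
\item if $\cD_e\cong\CC$ is central and $\varphi$ is $\CC$-linear, the forms $\eta$;
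\item if $\cD_e\cong\CC$ is central and $\varphi$ is antilinear, the pairs $(\{\beta,\beta^{-1}\},\chi)$, where $\beta$ is an alternating bicharacter on $T$ with values in the unit circle;
\item if $\cD_e\cong\HH$, the pairs $(\eta,\chi)$ together with the type of $\varphi|_{\cD_e}$.
\end{enumerate}
\item Let $T$ be finitely generated. In each of the cases \textup{(a)}, \textup{(b)}, \textup{(c)} and \textup{(e)}, a complete system of invariants for equivalence consists of the odd torsion subgroup of $T$, a combinatorial diagram (Definition \ref{def:diagram}), and at most one further sign. We determine which values of these invariants occur.
\item In case \textup{(d)}, consider the pairs with $T$ finite and $\beta^r=1$. If $r$ is squarefree, their equivalence classes are given by Theorem \ref{th:squarefree}. If $p^2\mid r$ for a prime $p$, their classification up to equivalence contains the classification of pairs of matrices over $\FF_p$ up to simultaneous similarity.
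\end{enumerate}
\end{theorem}

A problem that contains the problem of pairs of matrices is called \emph{wild}. Thus, in finite dimension, the lists of \cite{BKR} extend to all cases but one, and in that case no comparable list can be expected. We do not classify up to equivalence the pairs whose support is not finitely generated, nor those of infinite support in case (d).

Outside case (d), simplicity forces $T$ to be an elementary $2$-group with at most one additional factor $\ZZ_4$. In general, the orders of the elements of $T$ define a flag in $T/T^{[2]}$, where $T^{[2]}$ is the subgroup of squares. The key observation is that $\chi$ only adds one term to this flag, so that we are led to classify quadratic forms over $\FF_2$ together with a flag. Alternating forms with a flag were used by Blackburn \cite{Blackburn} for $p$-groups with derived subgroup of order $p$, and our Lemma \ref{lem:standard} is of this known kind; compare also the tensor decompositions in \cite{BZ}. Sanderson \cite{Sanderson} described the Borel orbits of quadratic forms over a quadratically closed field of characteristic $2$; over $\FF_2$ we must in addition keep track of Arf invariants. Part (3) has a counterpart in the theorem of Sergeichuk \cite{Sergeichuk} that finite $p$-groups with central derived subgroup of order $p^2$ are wild. Our proof does not use that theorem.

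\medskip

Section \ref{sect:back} contains the definitions and an isomorphism criterion. Section \ref{sect:QF} classifies quadratic forms with a flag. As in \cite{BKR}, the classification is then divided according to the identity component: Sections \ref{sect:dim1}, \ref{sect:noncomplex}, \ref{sect:complex} and \ref{sect:dim4} deal with $\RR$, non-central $\CC$, central $\CC$ and $\HH$, respectively. Wildness is proved in Section \ref{sect:wild}.

\section{Background on gradings and involutions}\label{sect:back}

All algebras are real, associative and unital. Let $G$ be a group with identity $e$. A $G$-graded algebra $\cD=\bigoplus_{g\in G}\cD_g$ is a \emph{graded-division algebra} if its nonzero homogeneous elements are invertible. Its support $T=\{g\mid\cD_g\ne0\}$ is then a subgroup, and $\cD_t=\cD_eX_t$ for any $0\ne X_t\in\cD_t$. We always assume that the division algebra $\cD_e$ is finite-dimensional, so it is isomorphic to $\RR$, $\CC$ or $\HH$.

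An \emph{involution} on $\cD$ is an $\RR$-linear antiautomorphism $\varphi$ such that $\varphi^2=\mathrm{id}$ and $\varphi(\cD_t)=\cD_t$ for all $t$. We call $(\cD,\varphi)$ a \emph{pair}. Applying $\varphi$ to $\cD_s\cD_t=\cD_{st}$ shows that $T$ is abelian.

\begin{definition}
Two pairs are \emph{equivalent} if there are an algebra isomorphism $\psi:\cD\to\cD'$ and a bijection $\alpha:T\to T'$ such that $\psi\varphi=\varphi'\psi$ and $\psi(\cD_t)=\cD'_{\alpha(t)}$ for all $t\in T$. The map $\alpha$ is automatically a group isomorphism. The pairs are \emph{isomorphic} if $T=T'$ and we can take $\alpha=\mathrm{id}$.
\end{definition}

\begin{notation}
We write $T_{[n]}=\{t\in T\mid t^n=e\}$ and $T^{[n]}=\{t^n\mid t\in T\}$. The unit circle is denoted by $\UU$, and $\Int(X)$ is the map $Y\mapsto XYX^{-1}$.
\end{notation}

A \emph{quadratic form} on $T$ is a map $\eta:T\to\{\pm1\}$ such that $\beta_\eta(s,t)=\eta(st)\eta(s)\eta(t)$ is an alternating bicharacter. Then $\eta(st^2)=\eta(s)$, so $\eta=(-1)^q$ for a quadratic form $q$ on the $\FF_2$-vector space $T/T^{[2]}$. Every such $q$ defines a quadratic form on $T$.

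Suppose that $\cD_e=\FF$ is central, where $\FF$ is $\RR$ or $\CC$. We attach the following data to $(\cD,\varphi)$.
\begin{itemize}
\item The \emph{commutation factor} $\beta$ is the alternating bicharacter defined by $X_sX_t=\beta(s,t)X_tX_s$. Applying $\varphi$ gives $\beta(s,t)\varphi(\beta(s,t))=1$, so $\beta$ takes values in $\UU$.
\item If $\varphi$ is $\FF$-linear, then $\varphi(X_t)=\eta(t)X_t$ with $\eta(t)=\pm1$. Applying $\varphi$ to $X_sX_t$ shows that $\eta$ is a quadratic form with $\beta_\eta=\beta$.
\item Suppose that the fixed field of $\varphi$ in $\FF$ is $\RR$. For $t\in T_{[2]}$, the element $X_t\varphi(X_t)\in\cD_e$ is fixed by $\varphi$, hence real. Its sign $\chi(t)$ does not depend on $X_t$. Since $XY\varphi(XY)=X\bigl(Y\varphi(Y)\bigr)\varphi(X)$, the map $\chi$ is a character of $T_{[2]}$.
\end{itemize}

\begin{lemma}\label{lem:iso}
Let $(\cD,\varphi)$ and $(\cD',\varphi')$ have the same support $T$ and the same central identity component $\FF$, with $\varphi|_\FF=\varphi'|_\FF$. There is an $\FF$-linear isomorphism between them if and only if they have the same $\beta$, $\eta$ and $\chi$, whenever these are defined.
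\end{lemma}

\begin{proof}
Necessity is clear. Assume that the data agree, and let $\FF_0$ be the fixed field of $\varphi$ in $\FF$. Let $E_t$ be the set of $\FF$-linear bijections $f:\cD_t\to\cD'_t$ with $f\varphi=\varphi'f$. If $\varphi$ is $\FF$-linear, every $\FF$-linear bijection qualifies, because $\eta=\eta'$. Otherwise, $E_t$ consists of those that match the two real lines of symmetric elements. In both cases $\FF_0^\times$ acts simply transitively on $E_t$.

For $f\in E_s$ and $g\in E_t$, define $fg:\cD_{st}\to\cD'_{st}$ by $(fg)(XY)=f(X)g(Y)$. We have $fg=gf$ because $\beta=\beta'$. Hence
\[
(fg)(\varphi(XY))=(gf)(\varphi(Y)\varphi(X))=\varphi'\bigl(f(X)g(Y)\bigr),
\]
that is, $fg\in E_{st}$. So $E=\bigsqcup_tE_t$ is an abelian group extension of $T$ by $\FF_0^\times$, and a splitting of this extension is an isomorphism of the required kind.

If $\FF_0=\CC$, the extension splits because $\CC^\times$ is divisible. Let $\FF_0=\RR$. For $t\in T_{[2]}$ and $f\in E_t$, the real number $f^2$ satisfies $f^2\cdot X_t\varphi(X_t)=f(X_t)\varphi'(f(X_t))$, so it is positive because $\chi=\chi'$. Thus $-1$ is not a square in $E$, and the sign character of $\RR^\times$ extends to a homomorphism $E\to\{\pm1\}$. The absolute value $\RR^\times\to\RR_{>0}$ extends to $E$ by divisibility. The product of these two extensions is a retraction $E\to\RR^\times$.
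\end{proof}

\section{Quadratic forms and flags}\label{sect:QF}

A \emph{flag of length $n$} in a finite-dimensional vector space $V$ is a chain of subspaces $0=V_0\subseteq V_1\subseteq\dots\subseteq V_n=V$; repetitions are allowed. The \emph{level} $\lev x$ of a nonzero vector is the least $i$ with $x\in V_i$. A basis is \emph{adapted} if each $V_i$ is spanned by a part of it. Isomorphisms of flagged spaces must map $V_i$ onto $V_i'$ for every $i$.

Let $b$ be an alternating bilinear form on $V$. An adapted basis is \emph{standard} if it is a union of mutually orthogonal \emph{blocks} of two kinds:
\begin{itemize}
\item \emph{planes} $(u,v)$, with $b(u,v)=1$ and $\lev u\le\lev v$;
\item \emph{singletons} $(u)$.
\end{itemize}
In both cases $u$ is called the \emph{first vector} of the block. The two vectors of a plane are \emph{partners}, and the partner of $x$ is denoted by $x^*$. The \emph{colevel} $\col x$ is $\lev x^*$, or $n+1$ if $x$ has no partner. The \emph{interval} of a block is $[\lev u,\col u]\subseteq\RR$. We denote by $m_{ij}$ the number of blocks with interval $[i,j]$, where $1\le i\le n$ and $i\le j\le n+1$.

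\begin{lemma}\label{lem:standard}
Every flagged space with an alternating form has a standard basis. The numbers $m_{ij}$ are determined by the dimensions of the subspaces $V_i\cap V_k^\perp$. They form a complete system of invariants and can be prescribed arbitrarily.
\end{lemma}

\begin{proof}
Let $u$ be a nonzero vector of least level. If $u\in V^\perp$, put $H=\langle u\rangle$ and let $H'$ be any complement. Otherwise, choose $v$ of least level with $b(u,v)=1$, and put $H=\langle u,v\rangle$ and $H'=H^\perp$. In the second case the projection of $x$ to $H$ is $b(x,v)u+b(u,x)v$, and $b(u,x)=0$ if $\lev x<\lev v$. So in both cases $V_k=(V_k\cap H)\oplus(V_k\cap H')$ for all $k$, and we apply induction to $H'$.

The subspace $V_i\cap V_k^\perp$ is spanned by the basis vectors of level $\le i$ and colevel $>k$. By inclusion and exclusion, the dimensions of these subspaces determine the number of basis vectors of each level and colevel. The remaining claims are clear.
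\end{proof}

Now let the field be $\FF_2$, and let $q$ be a quadratic form with polarization $b$. We define $\Arf(q)\in\{+1,-1,0\}$ as the sign of $\sum_x(-1)^{q(x)}$. It is multiplicative on orthogonal sums, and it is $0$ if and only if $q$ does not vanish on the radical of $b$. On a plane $(u,v)$ it equals $(-1)^{q(u)q(v)}$.

\begin{definition}\label{def:diagram}
A \emph{diagram} of length $n$ consists of:
\begin{itemize}
\item nonnegative integers $m_{ij}$, for $1\le i\le n$ and $i\le j\le n+1$;
\item a set $\cM$ of intervals $[i,j]$ with $i<j$ and $m_{ij}>0$, none of which contains another;
\item a sign for each connected component of $\Omega$ that does not contain $n+1$, where $\Omega\subseteq\RR$ is the union of the intervals in $\cM$ and of the points $k$ with $m_{kk}>0$.
\end{itemize}
\end{definition}

A diagram defines a flagged quadratic space, its \emph{normal form}, as follows. Take a standard basis with $m_{ij}$ blocks of interval $[i,j]$. Select one block for each interval in $\cM$. These blocks, and all blocks whose interval is a point, are called \emph{active}. Put $q(u)=1$ on the first vector of every active block. In each component of sign $-1$, select one active plane $(u,v)$ and put $q(v)=1$. Let $q$ vanish on all other basis vectors.

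\begin{theorem}\label{th:flag}
The normal forms give a bijection between the diagrams of length $n$ and the isomorphism classes of quadratic spaces over $\FF_2$ with a flag of length $n$. The diagram of $(V,q)$ is obtained as follows:
\begin{enumerate}
\item the $m_{ij}$ are those of Lemma \ref{lem:standard};
\item $\cM$ is the set of maximal intervals $[i,j]$, $1\le i<j\le n+1$, such that $q$ does not vanish on $V_i\cap V_{j-1}^\perp$;
\item the sign of a component $[k,l]$ is $\Arf(q|_{V_{k-1}})\Arf(q|_{V_l})$.
\end{enumerate}
\end{theorem}

\begin{proof}
Start with any standard basis. Call a block \emph{marked} if its interval is not a point and $q(u)=1$ on its first vector. We use the following change of basis. Let $x$ and $y$ lie in different blocks, with $\lev y\le\lev x$ and $\col y\ge\col x$. Replace
\begin{equation}\label{eq:move}
x\ \text{by}\ x+y,\qquad\text{and}\qquad y^*\ \text{by}\ y^*+x^*\ \text{if $y$ has a partner}.
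\end{equation}
If $y$ has a partner, then so does $x$, and $\lev x^*\le\lev y^*$. Since $b(x+y,y^*+x^*)=0$, the new basis is standard, with the same intervals. The effect is to add $q(y)$ to $q(x)$ and $q(x^*)$ to $q(y^*)$.

\emph{Step 1.} Suppose that the interval of a marked block, with first vector $x$, is contained in that of another marked block, with first vector $y$. Then \eqref{eq:move} unmarks the former and leaves all other markings unchanged. By repeating this, we may assume that the marked blocks have distinct intervals, none containing another. Let $\cM$ be the set of these intervals. Call a block active if it is marked or its interval is a point.

\emph{Step 2.} In an inactive plane $(u,v)$ we have $q(u)=0$, and we obtain $q(v)=0$ by replacing $v$ with $u+v$ if necessary. The span of a plane whose interval is a point contains a vector on which $q$ is $1$, and we may take it as the first vector. Now $q$ vanishes on the basis vectors of inactive blocks and equals $1$ on the first vectors of active blocks. It remains to normalize $q(v)$ on the active planes.

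\emph{Step 3.} Let $B$ be an active block with first vector $u$, and let $(u',v')$ be another active plane whose interval meets that of $B$. Then $\lev u\le\lev v'$ and $\col u\ge\col v'$, so we can apply \eqref{eq:move} with $x=v'$ and $y=u$. This changes $q(v')$. If $B$ is a plane $(u,v)$, it also changes $q(v)$. No other value changes.

The active blocks in a component of $\Omega$ form a connected graph, where two blocks are adjacent if their intervals meet. Working along a spanning tree, we can make $q(v)=0$ on all its planes other than a root chosen in advance. If the component contains $n+1$, we take its singleton as the root. We have reached a normal form, and the argument also shows that the selection of planes in a normal form is immaterial.

\emph{Step 4.} We verify (2) and (3) on a normal form; this shows that different diagrams give non-isomorphic spaces. For $i<j$, the subspace $V_i\cap V_{j-1}^\perp$ is spanned by the first vectors of the blocks whose interval contains $[i,j]$. These vectors are mutually orthogonal. Hence $q$ is nonzero on this subspace if and only if $[i,j]$ is contained in a member of $\cM$, which is (2).

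Let $[k,l]$ be a component with $l\le n$, and let $c$ be $k-1$ or $l$. No member of $\cM$ contains $[c,c+1]$. So $V_c$ is the orthogonal sum of the planes with interval in $[1,c]$ and of a subspace on which $q$ vanishes. Thus $\Arf(q|_{V_c})$ is the product of the Arf invariants of these planes, and (3) follows.
\end{proof}

We now relate flags to groups.

\begin{notation}\label{not:flag}
Let $T$ be a finitely generated abelian group and $\chi$ a character of $T_{[2]}$. Fix $N\ge1$ such that $2^N$ annihilates the $2$-primary torsion subgroup $T_2$; when two groups are compared, we use the same $N$ for both. Put $V=T/T^{[2]}$. Let $F_k$ be the image of $T_{[2^k]}$ in $V$ and, for $k\ge1$, let $F_k^-$ be the image of $\{t\in T_{[2^k]}\mid\chi(t^{2^{k-1}})=1\}$. The \emph{flag of $(T,\chi)$} is
\begin{equation}\label{eq:flag}
F_1^-\subseteq F_1\subseteq F_2^-\subseteq F_2\subseteq\dots\subseteq F_N^-\subseteq F_N\subseteq V.
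\end{equation}
The \emph{depth} $\ell(\chi)$ is the least $\ell\ge0$ such that $\chi$ is trivial on $T_{[2]}\cap T^{[2^\ell]}$.
\end{notation}

Here $\dim F_k/F_{k-1}$ is the number of cyclic factors of order $2^k$ in $T$, and $\dim V/F_N$ is the free rank of $T$. The character $t\mapsto\chi(t^{2^{k-1}})$ of $T_{[2^k]}$ is nontrivial if and only if $k\le\ell(\chi)$. Its restriction to $T_{[2^k]}\cap T^{[2]}$ is nontrivial if and only if $k<\ell(\chi)$. Hence $F_k^-$ has codimension $1$ in $F_k$ for $k=\ell(\chi)$, and $F_k^-=F_k$ for all other $k$.

We call a flag of the shape \eqref{eq:flag} \emph{admissible} if $\sum_k\dim F_k/F_k^-\le1$. This is a condition on the numbers $m_{ij}$. Taking products of cyclic groups, we see that every admissible flag is the flag of some $(T,\chi)$, with any prescribed odd torsion subgroup.

\begin{lemma}\label{lem:lift}
Let $T$ and $T'$ be finitely generated abelian groups with isomorphic odd torsion subgroups, and let $\chi$ and $\chi'$ be characters of $T_{[2]}$ and $T'_{[2]}$. A linear bijection $V\to V'$ is induced by an isomorphism $\alpha:T\to T'$ with $\chi'\alpha=\chi$ if and only if it maps the flag of $(T,\chi)$ onto that of $(T',\chi')$.
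\end{lemma}

\begin{proof}
Necessity is clear. Take an adapted basis of $V$. Lift each basis vector $x\in F_k\setminus F_{k-1}$ to $t_x\in T_{[2^k]}$ so that
\begin{equation}\label{eq:lift}
\chi(t_x^{2^{k-1}})=1\quad\Longleftrightarrow\quad x\in F_k^-.
\end{equation}
This is possible by the definition of $F_k^-$. These lifts generate $T_2$, because their images span $F_N\cong T_2/T_2^{[2]}$. The product of the corresponding numbers $2^k$ is $|T_2|$. Therefore $t_x$ has order exactly $2^k$, and $T_2$ is the direct product of the groups $\langle t_x\rangle$.

The other basis vectors give a basis of $V/F_N$. Since $\mathrm{GL}_d(\ZZ)\to\mathrm{GL}_d(\FF_2)$ is surjective, it lifts to a basis of $T$ modulo torsion. Correcting by elements of $T_2$, we obtain lifts $t_x$ of these vectors. Now $T$ is the direct product of its odd torsion subgroup and all the $\langle t_x\rangle$.

Do the same in $T'$ with the image of the basis. Let $\alpha$ match the two families of lifts and the odd torsion subgroups. The elements $t_x^{2^{k-1}}$ generate $T_{[2]}$, so \eqref{eq:lift} gives $\chi'\alpha=\chi$.
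\end{proof}

\begin{remark}\label{rem:oddp}
For a finite abelian $p$-group $T$, the images of the subgroups $T_{[p^k]}$ form a flag in $T/T^{[p]}$. The first paragraph of the proof, without \eqref{eq:lift}, shows that every isomorphism of such flagged spaces lifts to the groups.
\end{remark}

\section{Classification in the one-dimensional case}\label{sect:dim1}

\begin{example}\label{ex:real}
Let $T$ be an abelian group, $\eta=(-1)^q$ a quadratic form on $T$, and $\chi$ a character of $T_{[2]}$. An ordered basis of $T/T^{[2]}$ gives a triangular matrix for $q$, hence a bicharacter $\sigma:T\times T\to\{\pm1\}$ with $\sigma(t,t)=\eta(t)$. Extend $\chi$ to a character $\xi:T\to\UU$. In the complex algebra with basis $\{Y_t\mid t\in T\}$ and product $Y_sY_t=\sigma(s,t)Y_{st}$, put $X_t=\sqrt{\xi(t)}\,Y_t$.

The real span of the $X_t$ is a graded-division algebra with commutation factor $\beta_\eta$. So $\varphi(X_t)=\eta(t)X_t$ defines an involution. For $t\in T_{[2]}$ we have $X_t\varphi(X_t)=\eta(t)\xi(t)\sigma(t,t)=\chi(t)$. We denote this pair by $\cA(T,\eta,\chi)$.
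\end{example}

\begin{theorem}\label{th:dim1}
Consider the pairs with $\cD_e=\RR$.
\begin{enumerate}
\item A pair with support $T$ is isomorphic to $\cA(T,\eta,\chi)$ for a unique $(\eta,\chi)$.
\item If $T$ is finitely generated, a complete system of invariants for equivalence consists of the isomorphism class of the odd torsion subgroup of $T$ and the diagram of $(V,q)$ with the flag \eqref{eq:flag}. Every finite abelian group of odd order occurs together with every diagram whose flag is admissible.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) follows from Lemma \ref{lem:iso} and Example \ref{ex:real}. Consequently, two pairs are equivalent if and only if there is an isomorphism $\alpha:T\to T'$ with $\eta'\alpha=\eta$ and $\chi'\alpha=\chi$. By Lemma \ref{lem:lift}, this means that the odd torsion subgroups are isomorphic and the flagged quadratic spaces are isomorphic. Now apply Theorem \ref{th:flag}.
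\end{proof}

A representative of each class can be read from the normal form, using the lifts $t_x$ in the proof of Lemma \ref{lem:lift}. Take an invertible generator $X_x$ for each basis vector $x$, and put $\varphi(X_x)=(-1)^{q(x)}X_x$. Two generators anticommute if they are partners and commute otherwise. For $x\in F_k\setminus F_{k-1}$, impose
\[
\bigl(X_x\varphi(X_x)\bigr)^{2^{k-1}}=
\begin{cases}+1&\text{if }x\in F_k^-,\\-1&\text{if }x\notin F_k^-.\end{cases}
\]
Finally, tensor with the group algebra of the odd torsion subgroup, endowed with the identity involution.

\begin{remark}
Let $T\cong\ZZ_2^{2m-1}\times\ZZ_4$, with $\ell(\chi)=2$ and $q$ nondegenerate. There are $m-1$ planes inside $F_1$ and one further plane, which may or may not be marked. This gives four diagrams, or three if $m=1$; they are the classes (1-d) of \cite{BKR}. If $T$ is free, the flag is trivial, and the diagram records the rank of $\beta$ and the value of $\Arf(q)$. This is the real case of \cite[Theorem 2.7]{Yoshii}.
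\end{remark}

\section{Classification in the two-dimensional non-complex case}\label{sect:noncomplex}

In this section $\cD_e=\RR\oplus\RR J$, with $J^2=-1$, is not central. We define a nontrivial character $\kappa:T\to\{\pm1\}$ and a sign $\varepsilon$ by
\[
JX_t=\kappa(t)X_tJ,\qquad\varphi(J)=\varepsilon J.
\]
Both are invariants of the isomorphism class. We write $K=\ker\kappa$.

\begin{example}
Given $\kappa$, $\varepsilon$ and $\cA=\cA(T,\eta,\chi)$, the two equations above and $J^2=-1$ make $\cA\oplus\cA J$ a pair of this type, with $\deg J=e$. We denote it by $\cD(T,\kappa,\varepsilon;\eta,\chi)$.

For $a\in\Hom(T,\{\pm1\})$, let $\cA^a$ be the span of the elements $X_t$ with $a(t)=1$ and $X_tJ$ with $a(t)=-1$. It is a graded $\varphi$-stable subalgebra with one-dimensional components. We have $\varphi(X_tJ)=\varepsilon\kappa(t)\eta(t)X_tJ$ and $X_tJ\varphi(X_tJ)=-\varepsilon X_t\varphi(X_t)$. So the invariants of $\cA^a$ are
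\begin{equation}\label{eq:action}
\eta^a(t)=\begin{cases}\eta(t)&\text{if }a(t)=1,\\ \varepsilon\kappa(t)\eta(t)&\text{if }a(t)=-1,\end{cases}
\qquad
\chi^a=\begin{cases}\chi&\text{if }\varepsilon=-1,\\ \chi\cdot a|_{T_{[2]}}&\text{if }\varepsilon=+1.\end{cases}
\end{equation}
\end{example}

\begin{theorem}\label{th:nc-iso}
Every pair with support $T$ and non-central $\cD_e\cong\CC$ is isomorphic to some $\cD(T,\kappa,\varepsilon;\eta,\chi)$. Two such pairs are isomorphic if and only if they have the same $\kappa$ and $\varepsilon$, and $(\eta',\chi')=(\eta^a,\chi^a)$ for some $a\in\Hom(T,\{\pm1\})$.
\end{theorem}

\begin{proof}
Call a \emph{real form} of $(\cD,\varphi)$ any graded $\varphi$-stable subalgebra with support $T$ and one-dimensional components. If a real form $\cB$ has invariants $(\eta,\chi)$, then $\cD=\cB\oplus\cB J$ is isomorphic to $\cD(T,\kappa,\varepsilon;\eta,\chi)$, by Theorem \ref{th:dim1}. So it suffices to prove that a real form $\cA$ exists, and that every real form is mapped to some $\cA^a$ by an automorphism of the pair.

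Fix $g\in T\setminus K$ and $0\ne X_g\in\cD_g$ with $\varphi(X_g)=\pm X_g$. The subalgebra $\cD_K=\bigoplus_{k\in K}\cD_k$ has central identity component, so its commutation factor $\beta$ takes values in $\UU$. The restriction $\tau$ of $\Int(X_g)$ to $\cD_K$ is antilinear. Hence $\tau^2$ acts on the complex line $\cD_k$ as a positive scalar. This scalar is $\beta(g^2,k)$, so $\tau^2=\mathrm{id}$ (compare \cite[Section 2]{BKR-Lie}). The fixed subalgebra $\cA_K$ of $\tau$ is therefore graded with one-dimensional components, and it contains $X_g^2$. It is $\varphi$-stable because $\varphi\tau=\tau^{-1}\varphi$ on $\cD_K$. Thus $\cA=\cA_K\oplus\cA_KX_g$ is a real form. From now on, take $X_t\in\cA_t$.

Let $\cB$ be another real form, with $\cB_t=\RR c_tX_t$ and $c_t\in\cD_e$. For $k\in K$, the elements $c_kX_k$ and $c_gX_g$ commute up to a real factor. So $c_k/\bar c_k$ is real, that is, $c_k\in\RR\cup\RR J$. If $\varepsilon=+1$, then $\varphi(c_gX_g)=\pm\bar c_gX_g$, so also $c_g\in\RR\cup\RR J$. If $\varepsilon=-1$, the maps $\Int(z)$ with $z\in\cD_e$ and $|z|=1$ commute with $\varphi$, fix $\cD_K$ and multiply $\cD_g$ by $z^2$. Applying one of them, we may assume that $c_g$ is real.

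Since $\cB_{gk}=\cB_g\cB_k$, we now have $c_t\in\RR\cup\RR J$ for all $t$. Put $a(t)=1$ if $c_t$ is real and $a(t)=-1$ otherwise. Then $a$ is a character, and $\cB=\cA^a$.
\end{proof}

Now let $T$ be finitely generated, and use Notation \ref{not:flag}. Put $W=V\oplus\FF_2h$, where $h$ is a new vector that stands for $J$. Define a quadratic form $Q$ on $W$ by
\[
(-1)^{Q(v)}=\eta(v),\qquad(-1)^{Q(v+h)}=\varepsilon\kappa(v)\eta(v)\qquad(v\in V).
\]
Its polarization $b$ satisfies $(-1)^{b(h,v)}=\kappa(v)$, so $h\notin W^\perp$. Put $W_k=F_k\oplus\langle h\rangle$ and $W_k^-=F_k^-\oplus\langle h\rangle$ for $1\le k\le N$, and $W_{N+1}=W$. Let $j$ be the least index with $b(h,W_j)\ne0$.

We say that the pair is \emph{exceptional} if $\varepsilon=+1$ and $\ell(\chi)\le1$. This property is not affected by \eqref{eq:action}, because $a$ is trivial on $T^{[2]}$. If the pair is not exceptional, put $P=W_1^-$. If it is exceptional, then $\chi$ factors through $F_1$, and we define a linear form $\lambda$ on $W_1$ by $\lambda(h)=1$ and $(-1)^{\lambda(v)}=\chi(v)$ for $v\in F_1$. In this case we put
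\[
U=\{w\in W_1\cap W_j^\perp\mid\lambda(w)=0\},\qquad P=\langle h\rangle\oplus U,\qquad\delta=\Arf(Q|_{W_1}+\lambda).
\]
In both cases we endow $W$ with the flag
\begin{equation}\label{eq:flagW}
\langle h\rangle\subseteq P\subseteq W_1\subseteq W_2^-\subseteq W_2\subseteq\dots\subseteq W_N^-\subseteq W_N\subseteq W.
\end{equation}

\begin{theorem}\label{th:nc-equiv}
For the pairs with finitely generated support and non-central $\cD_e\cong\CC$, a complete system of invariants for equivalence consists of the isomorphism class of the odd torsion subgroup of $T$, the diagram of $(W,Q)$ with the flag \eqref{eq:flagW} and, for exceptional pairs, the number $\delta$.

The odd torsion subgroup is arbitrary. A flagged quadratic space of the shape \eqref{eq:flagW} occurs if and only if $h\notin W^\perp$ and one of the following holds, where $d=\sum_{k\ge2}\dim W_k/W_k^-$:
\begin{enumerate}
\item $Q(h)=1$ and $d+\dim W_1/P\le1$;
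\item $Q(h)=0$, $d=1$ and $P=W_1$;
\item $Q(h)=0$, $d=0$ and $P=\langle h\rangle\oplus U$, where $U$ has codimension at most $1$ in $W_1\cap W_j^\perp$.
\end{enumerate}
The exceptional pairs are those in \textup{(3)}. If $j=1$ and $U$ is the kernel of $Q$ on $W_1\cap W_1^\perp$, then $\delta=\pm1$ and both values occur. Otherwise $\delta=0$.
\end{theorem}

\begin{proof}
By Theorem \ref{th:nc-iso}, two pairs are equivalent if and only if $\varepsilon=\varepsilon'$ and there are a character $a$ and an isomorphism $\alpha:T\to T'$ such that
\[
\kappa'\alpha=\kappa,\qquad\eta'\alpha=\eta^a,\qquad\chi'\alpha=\chi^a.
\]
In particular, being exceptional is an invariant. Assume that the odd torsion subgroups are isomorphic, and regard $a$ as a linear form on $V$. The linear bijections $\gamma:W\to W'$ with $\gamma(h)=h'$ correspond to the choices of $a$ and of a linear bijection $\bar\alpha:V\to V'$, by means of $\gamma(v+a(v)h)=\bar\alpha(v)$. Such a map $\gamma$ is an isometry if and only if $\varepsilon=\varepsilon'$, $\kappa'\bar\alpha=\kappa$ and $\eta'\bar\alpha=\eta^a$. By Lemma \ref{lem:lift}, the pairs are therefore equivalent if and only if there is an isometry $\gamma$, with $\gamma(h)=h'$, for which $\bar\alpha$ maps the flag of $(T,\chi^a)$ onto that of $(T',\chi')$.

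\emph{Non-exceptional pairs.} Here $\chi^a$ and $\chi$ define the same flag. This is trivial if $\varepsilon=-1$. If $\varepsilon=+1$, the two characters agree on $T_{[2]}\cap T^{[2]}$ and have depth at least $2$, so they give the same $F_k^-$ for $k\ge2$, and $F_1^-=F_1$ for both. The condition thus says that $\gamma$ preserves the flags \eqref{eq:flagW}, and we apply Theorem \ref{th:flag}.

\emph{Exceptional pairs.} The first term of the flag of $(T,\chi^a)$ is the kernel of $v\mapsto\lambda(v+a(v)h)$ on $F_1$. So the condition is
\begin{equation}\label{eq:exc}
\gamma(W_k)=W_k'\ \text{ for all }k,\qquad\lambda'\gamma=\lambda\ \text{ on }W_1.
\end{equation}
An isometry satisfying \eqref{eq:exc} preserves $P$ and $\delta$. Conversely, suppose that the diagrams agree and $\delta=\delta'$. By Theorem \ref{th:flag} we may identify the two flagged quadratic spaces. Since $h\notin W_j^\perp$, we have $U=P\cap W_j^\perp=U'$. So $\lambda$ and $\lambda'$ agree on $W_1\cap W_j^\perp$, and there is $x\in W_j$ such that
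\[
\lambda'=\lambda+b(\,\cdot\,,x)\quad\text{on }W_1.
\]
Evaluating at $h$ gives $b(h,x)=0$.

Put $\mu=Q|_{W_1}+\lambda$ and $\mu'=Q|_{W_1}+\lambda'$. If $j=1$, we claim that $x$ can be chosen with $\mu(x)=0$. Indeed, $\mu'(w)=\mu(w+x)+\mu(x)$, so $\delta'=(-1)^{\mu(x)}\delta$. This proves the claim if $\delta\ne0$. If $\delta=0$, there is $z\in W_1\cap W_1^\perp$ with $\mu(z)=1$, and we replace $x$ by $x+z$ if necessary.

Now consider the Eichler transformation
\[
E(w)=w+b(w,h)x+\bigl(b(w,x)+Q(x)b(w,h)\bigr)h.
\]
Since $Q(h)=b(h,x)=0$, it fixes $h$ and $x$, preserves $Q$, and satisfies $E^2=\mathrm{id}$. It preserves $W_k$ for $k\ge j$ because $x\in W_j$, and for $k<j$ because $b(W_k,h)=0$. Let $w\in W_1$. If $j>1$, then $\lambda(Ew)=\lambda(w)+b(w,x)=\lambda'(w)$. If $j=1$, then $\lambda(Ew)=\lambda'(w)+b(w,h)\mu(x)=\lambda'(w)$. Hence $\gamma=E$ satisfies \eqref{eq:exc}.

\emph{Existence.} Conditions (1)--(3) are necessary by construction. Given such a space, choose a complement $V$ of $\langle h\rangle$. Then $Q$ determines $\eta$, $\kappa$ and $\varepsilon$. In cases (1) and (2), the terms of the flag after $\langle h\rangle$ intersect $V$ in an admissible flag, which is the flag of some $(T,\chi)$. In case (3), choose a linear form $\lambda$ on $W_1$ with $\lambda(h)=1$ whose kernel on $W_1\cap W_j^\perp$ is $U$. This is possible since $h\notin W_j^\perp$. Realize the subspaces $F_k=W_k\cap V$ by a group $T$, and let $\chi$ be the pullback of $(-1)^\lambda$ to $T_{[2]}$.

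Finally, $\delta\ne0$ if and only if $\mu$ vanishes on $W_1\cap W_1^\perp$. This fails for $j>1$, because $\mu(h)=1$. For $j=1$ it means that $U$ is the kernel of $Q$ on $W_1\cap W_1^\perp$. In that situation, replacing $\lambda$ by $\lambda+b(\,\cdot\,,h)$ preserves $\lambda(h)$ and $U$, and multiplies $\delta$ by $(-1)^{\mu(h)}=-1$.
\end{proof}

\begin{remark}
In the families (2-a) and (2-b) of \cite{BKR} with $\varphi(J)=J$, the number $\delta$ is the invariant $\Arf(\nu)$ that distinguishes real from quaternionic matrices. When comparing the lists, note that the class (2-d-6), stated in \cite{BKR} for $n\ge8$, also occurs for $n=4$. In the notation of that paper, a representative is $\varphi_{\textup{(2-a-5)}}\otimes\varphi_{\textup{(1-d-1)}}$.
\end{remark}

\section{Classification in the two-dimensional complex case}\label{sect:complex}

In this section $\cD_e\cong\CC$ is central, so $\cD$ is a complex algebra. We start with $\CC$-linear involutions.

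\begin{theorem}\label{th:first}
A pair with support $T$, central $\cD_e\cong\CC$ and $\CC$-linear involution is isomorphic to $\CC\otimes_\RR\cA(T,\eta,1)$, with the identity involution on $\CC$, for a unique $\eta$. If $T$ is finitely generated, a complete system of invariants for equivalence consists of the isomorphism class of the odd torsion subgroup and the diagram of $(V,q)$ with the flag $F_1\subseteq\dots\subseteq F_N\subseteq V$. All diagrams occur.
\end{theorem}

\begin{proof}
The form $\eta$ is preserved by isomorphisms of real algebras, and it determines the pair by Lemma \ref{lem:iso}. For equivalence, apply Lemma \ref{lem:lift} with $\chi=1$, and then Theorem \ref{th:flag}.
\end{proof}

\begin{example}\label{ex:second}
Let $\beta:T\times T\to\UU$ be an alternating bicharacter. We use the standard fact that $\sigma\mapsto\sigma(s,t)/\sigma(t,s)$ induces an isomorphism from $H^2(T,\UU)$ onto the group of such bicharacters (see \cite[Chapter V, \S6]{Brown}). Choose a normalized cocycle $\sigma$ that corresponds to $\beta$. The cocycle $\sigma(s,t)\sigma(t,s)$ is symmetric, so it equals $c(st)c(s)^{-1}c(t)^{-1}$ for some $c:T\to\UU$. Then the antilinear map $Y_t\mapsto c(t)Y_t$ is an involution of the complex algebra with product $Y_sY_t=\sigma(s,t)Y_{st}$.

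Multiplying $c$ by a character $\xi:T\to\UU$ multiplies $\chi$ by $\xi|_{T_{[2]}}$. So every character $\chi$ of $T_{[2]}$ is obtained. We denote the resulting pair by $\cP(T,\beta,\chi)$.
\end{example}

\begin{theorem}\label{th:second}
Every pair with support $T$, central $\cD_e\cong\CC$ and antilinear involution is isomorphic to some $\cP(T,\beta,\chi)$. The pairs $\cP(T,\beta,\chi)$ and $\cP(T',\beta',\chi')$ are equivalent if and only if there is an isomorphism $\alpha:T\to T'$ such that
\[
\beta'\circ(\alpha\times\alpha)\in\{\beta,\beta^{-1}\}\qquad\text{and}\qquad\chi'\alpha=\chi.
\]
They are isomorphic if and only if $T=T'$ and this holds with $\alpha=\mathrm{id}$.
\end{theorem}

\begin{proof}
An isomorphism of pairs is either $\CC$-linear or antilinear. Conjugating the identification $\cD_e\cong\CC$ replaces $\beta$ by $\beta^{-1}$, as noted in \cite{BZ}, and does not change $\chi$. The result follows from Lemma \ref{lem:iso} and Example \ref{ex:second}.
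\end{proof}

Now let $T$ be finite and let $\beta$ have squarefree order. For each prime $p$, let $T_p$ be the $p$-primary component of $T$. The restriction of $\beta$ to $T_p$ takes values in the $p$-th roots of unity, so it defines an alternating form on the $\FF_p$-vector space $T_p/T_p^{[p]}$. We endow this space with the flag of $(T_2,\chi)$ if $p=2$, and with the flag of Remark \ref{rem:oddp} if $p$ is odd. Let $m^{(p)}_{ij}$ be the numbers given by Lemma \ref{lem:standard}.

\begin{theorem}\label{th:squarefree}
For $T$ finite and $\beta$ of squarefree order, the numbers $m^{(p)}_{ij}$ form a complete system of invariants of $\cP(T,\beta,\chi)$ up to equivalence. They are subject only to the conditions that almost all of them vanish and that the flag for $p=2$ is admissible, with $F_N=V$.
\end{theorem}

\begin{proof}
The subgroups $T_p$ are orthogonal with respect to $\beta$, and $T_{[2]}\subseteq T_2$. Replacing $\beta$ by $\beta^{-1}$ does not change orthogonal complements, so it does not change the $m^{(p)}_{ij}$. These numbers are therefore invariants, by Theorem \ref{th:second}. If they agree for two pairs, Lemma \ref{lem:standard} gives an isometry of flagged spaces for each $p$. These isometries lift to the primary components by Lemma \ref{lem:lift} and Remark \ref{rem:oddp}, and their product satisfies the conditions of Theorem \ref{th:second}. Existence follows by realizing the flags by groups and pulling back the forms.
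\end{proof}

The algebra is simple when $\rad\beta=\{t\mid\beta(t,T)=1\}$ is trivial. For finite $T$, it is shown in \cite[Section 8]{BKR} that the equivalence class is then determined by the isomorphism class of $T$ and by $\ell(\chi)$. (In the notation there, $S=\ker\chi$ and the class is (2-f-2-$\ell$).) This extends as follows, with no restriction on the order of $\beta$.

\begin{proposition}
Among the pairs $\cP(T,\beta,\chi)$ with $T$ finite and $R=\rad\beta$ a direct factor of $T$, a complete system of invariants for equivalence consists of the isomorphism classes of $R$ and $T/R$ and the depths $\ell(\chi)$ and $\ell_R=\ell(\chi|_{R_{[2]}})$.
\end{proposition}

\begin{proof}
These data are clearly invariants. Write $T=L\times R$, and let $\ell_L$ be the depth of $\chi|_{L_{[2]}}$. Then $\ell(\chi)=\max(\ell_L,\ell_R)$.

Suppose that $1\le\ell_L\le\ell_R=k$. Choose $y\in R$ of order $2^k$ with $\chi(y^{2^{k-1}})=-1$. The restriction of $\chi$ to $L_{[2]}$ extends to a character of $L$ that is trivial on $L^{[2^k]}$. Identifying the $2^k$-th roots of unity with $\langle y\rangle$, we obtain a homomorphism $\theta:L\to\langle y\rangle$ with $\chi\theta=\chi$ on $L_{[2]}$. Replacing $L$ by $\{t\theta(t)\mid t\in L\}$ makes $\ell_L=0$.

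So we may assume that $\ell_L=\ell(\chi)$ if $\ell(\chi)>\ell_R$, and that $\ell_L=0$ otherwise. The data on $L$ are now determined, up to isomorphism and inversion of $\beta$, by the result of \cite{BKR} just quoted. Those on $R$ are determined by Lemma \ref{lem:lift}. Since $R$ is the radical, the two isomorphisms combine to one as in Theorem \ref{th:second}.
\end{proof}

\section{Classification in the four-dimensional case}\label{sect:dim4}

The reduction in \cite[Section 9]{BKR} does not depend on simplicity or on the finiteness of $T$. Recall that $\HH$ has two conjugacy classes of involutions: the standard conjugation, which is symplectic, and the orthogonal involutions.

\begin{theorem}\label{th:dim4}
Every pair with $\cD_e\cong\HH$ is isomorphic to a tensor product $(\HH,\varphi_0)\otimes\cA(T,\eta,\chi)$, with $\HH$ trivially graded. Two such pairs are isomorphic (respectively, equivalent) if and only if the involutions $\varphi_0$ have the same type and the second factors are isomorphic (respectively, equivalent).
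\end{theorem}

\begin{proof}
By the Skolem--Noether theorem, $\Int(X_t)$ restricts to an inner automorphism of $\cD_e$. So the centralizer $\cC$ of $\cD_e$ meets each $\cD_t$ in a real line, and $\cD\cong\cD_e\otimes\cC$. Both factors are preserved by $\varphi$ and by every equivalence. Now apply Theorem \ref{th:dim1} to $\cC$.
\end{proof}

\section{Wildness}\label{sect:wild}

It remains to show that the hypothesis on the order of $\beta$ in Theorem \ref{th:squarefree} cannot be relaxed to $\beta^r=1$ for any $r$ that is not squarefree.

\begin{example}
Let $p$ be a prime and $n\ge1$. We write the group
\[
T=\ZZ_{p^2}^n\oplus\ZZ_{p^4}^n\oplus\dots\oplus\ZZ_{p^{20}}^n
\]
additively, and denote the components of an element, in this order, by
\[
x_1,\ x_2,\ x_3,\ x_4,\ x_5,\ y_3,\ y_4,\ y_5,\ y_1,\ y_2.
\]
Let $x=(x_1,\dots,x_5)$ and $y=(y_1,\dots,y_5)$ be the corresponding columns, reduced modulo $p^2$. For $A,B\in M_n(\FF_p)$, define a $5\times5$ block matrix over $\ZZ/p^2\ZZ$ by
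\[
C=I+pZ,\qquad
Z=\begin{pmatrix}0&0&0&0&0\\0&0&0&0&0\\I&I&0&0&0\\I&A&0&0&0\\I&B&0&0&0\end{pmatrix}.
\]
Let $\zeta$ be a primitive $p^2$-th root of unity. Then
\[
\beta_{A,B}\bigl((x,y),(x',y')\bigr)=\zeta^{\,y^\top Cx'-y'^\top Cx}
\]
is an alternating bicharacter of order $p^2$ on $T$.
\end{example}

\begin{theorem}\label{th:wild}
The pairs $\cP(T,\beta_{A,B},1)$ and $\cP(T,\beta_{A',B'},1)$ are equivalent if and only if there is $S\in\mathrm{GL}_n(\FF_p)$ with $A=SA'S^{-1}$ and $B=SB'S^{-1}$.
\end{theorem}

\begin{proof}
Let $C'=I+pZ'$ be the matrix of $(A',B')$. Given $S$, lift it to $\mathrm{GL}_n(\ZZ/p^{20}\ZZ)$. Let $\alpha$ act as $S^{-1}$ on each $x_i$ and as $S^\top$ on each $y_i$. Then $\beta_{A',B'}\circ(\alpha\times\alpha)=\beta_{A,B}$, and Theorem \ref{th:second} applies.

Conversely, let $\alpha$ be an automorphism of $T$ with $\beta_{A',B'}\circ(\alpha\times\alpha)=\beta_{A,B}^{\pm1}$. In $T/p^2T$, the image of $T_{[p^{2k}]}$ is the sum of the first $k$ summands, so $\alpha$ preserves each of these sums. In particular, $\alpha$ induces an invertible matrix $\alpha_x$ on the submodule $y=0$, and an invertible matrix $\alpha_y$ on the quotient by it. Evaluating the bicharacters at $(0,y)$ and $(x',0)$ gives $\alpha_y^\top C'\alpha_x=\pm C$. With $G=\pm\alpha_y^\top$ and $H=\alpha_x^{-1}$, this reads
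\begin{equation}\label{eq:GH}
G+pGZ'=H+pZH.
\end{equation}
Because of the order of the summands, the $n\times n$ blocks of $H$ and $G$ satisfy:
\begin{itemize}
\item $H_{ij}=0$ if $i$ comes after $j$ in the sequence $1,2,3,4,5$;
\item $G_{ij}=0$ if $i$ comes after $j$ in the sequence $2,1,5,4,3$.
\end{itemize}
By \eqref{eq:GH} we have $G\equiv H\pmod p$. So an off-diagonal block of either matrix vanishes modulo $p$ unless $i\in\{1,2\}$ and $j\in\{3,4,5\}$. Let $S_i\in\mathrm{GL}_n(\FF_p)$ be the common reduction of $G_{ii}$ and $H_{ii}$.

Take $i\in\{3,4,5\}$ and $j\in\{1,2\}$. Then $G_{ij}=H_{ij}=0$ modulo $p^2$, so the $(i,j)$ block of \eqref{eq:GH} gives $(GZ')_{ij}\equiv(ZH)_{ij}\pmod p$, that is,
\[
S_iZ'_{ij}=Z_{ij}S_j.
\]
The four identity blocks of $Z$ force $S_1=\dots=S_5$. If $S$ is their common value, the two remaining blocks give $SA'=AS$ and $SB'=BS$.
\end{proof}

Theorems \ref{th:dim1}, \ref{th:nc-iso}, \ref{th:nc-equiv}, \ref{th:first}, \ref{th:second}, \ref{th:squarefree}, \ref{th:dim4} and \ref{th:wild} together prove Theorem \ref{th:main}.

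\begin{remark}
Any equivalence of the underlying graded algebras in Theorem \ref{th:wild} also carries $\beta_{A',B'}$ to $\beta_{A,B}^{\pm1}$. So the orbit problem to which \cite{BZ} reduces the complex graded-division algebras is wild as well, even without involutions.
\end{remark}

\end{document}
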